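\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,marginratio=1:1]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\obl}{\varsigma}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\title[Nonuniqueness for the Neumann problem in $C^1$ domains]{Nonuniqueness for the Neumann problem for uniformly elliptic equations in $C^1$ domains}
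\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Neumann problem for uniformly elliptic equations in nondivergence form is ill posed in $C^1$ domains. For Pucci's operator with ellipticity ratio arbitrarily close to one, in every dimension $N\ge2$, we construct a bounded $C^1$ domain in which there are two continuous viscosity solutions. Each is a uniform limit of solutions in smooth domains. The same happens for a linear operator with continuous coefficients, and for a continuous oblique field on a smooth domain. In particular, uniqueness in law fails for nondegenerate reflecting diffusions with continuous data. The examples come from a winning strategy in a deterministic two-person game.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for the Neumann problem
\begin{equation}\label{neu}
u-G(x,D^2u)=f\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial n}=0\quad\text{on }\partial\Omega,
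\end{equation}
where $G$ is uniformly elliptic. Building on the work of Kohn and Serfaty \cite{KS2}, Daniel \cite{Dan} obtained the viscosity solutions of such problems in $C^2$ domains as limits of deterministic games. As always with the method of Barles and Souganidis \cite{BS}, the limit is identified only if the problem has a comparison principle. Daniel also asks whether the regularity of the domain can be lowered, beginning with $C^{1,1}$. The definition of a viscosity solution needs only a continuous normal, so the natural goal is a theory in $C^1$ domains. We show that no such theory exists, even under uniform ellipticity.

Our main result says that, in every dimension $N\ge 2$, there is a bounded $C^1$ domain in which \eqref{neu} has two continuous viscosity solutions. Here $f(x)=x_1$, and $G$ can be taken to be either
\begin{itemize}
\item Pucci's maximal operator, with ellipticity ratio as close to $1$ as we like, or
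\item a linear operator whose coefficients are continuous up to the boundary.
\end{itemize}
Both solutions are uniform limits of solutions of well-posed problems in smooth domains. The failure is therefore not caused by the relaxed form of the boundary condition. It persists for any notion of solution that is stable under such limits.

The viscosity formulation of the Neumann condition is due to Lions \cite{Lio}. The general comparison theorems for second order equations ask for about one derivative of the direction of reflection. This takes the form of an exterior ball condition in \cite[Theorem 7.5]{CIL}, and of a Lipschitz or smoother oblique field in \cite{Bar,DI,Ish}. Those theorems allow degenerate equations, and much less is needed in the uniformly elliptic case. Following \cite{LT,MS}, Li and Zhang \cite{LZ} proved that solutions of $G(D^2u)=f$ are $C^1$ up to a $C^1$ boundary when the oblique field is H\"older continuous. Uniqueness for Pucci's equation in domains with a H\"older continuous normal then follows from the classical maximum principle. For the Laplacian, the variational theory gives uniqueness and stability even in Lipschitz domains. To our knowledge, the case of a merely continuous normal had remained undecided for nondivergence operators.

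The linear problem has a probabilistic counterpart. Stroock and Varadhan proved uniqueness in law for nondegenerate diffusions with continuous coefficients, both in the whole space \cite{SV1} and with reflection along a Lipschitz field on a smooth boundary \cite{SV2}. We show that ``Lipschitz'' cannot be replaced by ``continuous'', already in the plane. By contrast, the interior counterexample of Nadirashvili \cite{Nad} (see also \cite{Saf}) needs discontinuous coefficients and $N\ge3$. The work of Bass and Burdzy on reflecting Brownian motion in rough domains \cite{BB1} and in a quadrant \cite{BB2} concerns pathwise uniqueness, in situations where the law is unique.

Our construction borrows several ideas. We superpose small oscillations on finer and finer scales, as Nash did in \cite{Nash}, and we place them in boundary layers, as in the examples of singular harmonic measure \cite{CFK,MM}. Each layer solves a boundary ergodic problem of the type studied in \cite{Ari,BDLS}, which we treat by the Beurling transform method for planar equations \cite{AIM}. The amplitudes are chosen by moving tangentially to the level sets of a function, as in the curvature game of \cite{KS1}. The new point is that, for Pucci's operator, the ergodic constant can depend to first order on the direction of reflection at the normal direction. This dependence lets one shrink the difference between two boundary conditions without changing the difference between the solutions.

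The paper has five further sections.
\begin{itemize}
\item Section~\ref{s:game} describes the game and states the main results.
\item Section~\ref{s:conv} deduces them from the outcome of the game, Proposition~\ref{p:main}.
\item Section~\ref{s:cons} solves the cell problem and shows that each round of the game is realized by sub- and supersolutions.
\item Section~\ref{s:iter} gives the winning strategy and proves Proposition~\ref{p:main}.
\item Section~\ref{s:ext} treats oblique fields and reflecting diffusions.
\end{itemize}

\textbf{Notation.} We write $n$ for the outward unit normal, $B_R$ for the ball of radius $R$ about the origin, $\norm{M}$ for the operator norm of a matrix, and $\T=\R/2\pi\mathbb Z$. If $\Omega_j\to\Omega$, we say that functions $f_j$ on $\ol\Omega_j$ converge uniformly to $f\in C(\ol\Omega)$ if $f_j(x_j)\to f(x)$ whenever $x_j\to x$. The same convention applies on the boundaries.

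For $0<\eta\le1/2$, Pucci's maximal operator with ellipticity constants $1-\eta$ and $1+\eta$ is
\[
P_\eta(M)=\sup_{\norm{A-I}\le\eta}\tr(AM)=\tr M+\eta\sum_i|\lambda_i(M)|,
\]
where the $\lambda_i(M)$ are the eigenvalues of the symmetric matrix $M$. It is positively homogeneous, subadditive, Lipschitz and invariant under rotations, and
\begin{equation}\label{ell}
P_\eta(M+M')\ge P_\eta(M)+\tfrac12\tr M'\qquad\text{if }M'\ge0 .
\end{equation}

\section{The game}\label{s:game}

\subsection{Configurations}
The construction takes place in the plane. For a $2\pi$-periodic function $\phi$, let $H_\phi=\{x_2>\phi(x_1)\}$. On $\partial H_\phi$, let $T$ be the unit tangent pointing to the right and let $\nu=-n$. We identify the vector $aT+b\nu$ with the complex number $a+ib$.

\begin{Def}
Fix $\mu>0$. A \emph{configuration} $\cC=(\phi,\rho,v^+,v^-)$ consists of smooth functions $\phi:\R\to\R$, $\rho:\ol H_\phi\to(0,1/2]$ and $v^\pm:\ol H_\phi\to\R$, all $2\pi$-periodic in $x_1$, such that
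\begin{equation}\label{conf}
\pm\big(P_{\rho(x)}(D^2v^\pm)-v^\pm\big)>\mu\quad\text{in }\ol H_\phi,
\end{equation}
and such that the functions $u^\pm=x_1+v^\pm$ satisfy $\langle Du^\pm,T\rangle>0$ on $\partial H_\phi$. Its \emph{angles} and its \emph{gap} are the following functions on $\partial H_\phi$:
\[
\alpha^\pm=\arg Du^\pm\in(-\pi/2,\pi/2),\qquad \delta=\alpha^--\alpha^+ .
\]
A configuration $\tilde\cC$ is a \emph{$\theta$-refinement} of $\cC$ if $\phi\le\tilde\phi\le\phi+\theta$, if $\tilde\rho\le\rho$ and $|\tilde v^\pm-v^\pm|\le\theta$ in $\ol H_{\tilde\phi}$, and if $(\tilde\rho,\tilde v^\pm)=(\rho,v^\pm)$ where $x_2\ge\phi(x_1)+\theta$.
\end{Def}

A $\theta'$-refinement of a $\theta$-refinement is a $(\theta+\theta')$-refinement. By \eqref{conf}, $u^+$ is a subsolution and $u^-$ is a supersolution of $u-P_\rho(D^2u)=x_1$. The corresponding Neumann inequalities would read $\alpha^+\ge0\ge\alpha^-$. For Pucci's equation $\rho$ will be constant. We let it vary only to obtain the linear example.

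The starting point is explicit. For $0<|\alpha|<\pi/2$ put
\[
v_\alpha(x)=-k^{-1}\tan\alpha\;e^{-kx_2},\qquad k=(1-\eta\sgn\alpha)^{-1/2}.
\]
Then $P_\eta(D^2v_\alpha)=v_\alpha$, and $x_1+v_\alpha$ has angle $\alpha$ on $\{x_2=0\}$. Given constants $\alpha^+<\alpha^-$ of the same sign, define $\mu>0$ by $5\mu=(v_{\alpha^+}-v_{\alpha^-})(e_2)$. The \emph{flat configuration} with these angles is
\begin{equation}\label{flat}
\phi=0,\qquad\rho=\eta,\qquad v^\pm=v_{\alpha^\pm}\mp2\mu .
\end{equation}
It satisfies $v^+(e_2)-v^-(e_2)=\mu$: at $e_2$, the subsolution lies above the supersolution. This is no contradiction, because the gap is positive. We shall send both angles to zero without touching the values at $e_2$.

\subsection{Heuristic derivation of the strategy}
This subsection is not used in the proofs. Let $w_\alpha(y,s)$ solve $P_\eta(D^2w)=0$ for $s>0$, and be periodic in $y$ and decaying in $s$. On $s=0$, require its derivative in the direction $ie^{i\alpha}$ to be $\psi(y)+\kappa(\alpha)$. Here $\psi$ is a fixed profile of mean zero, and the constant $\kappa(\alpha)$ is determined by the equation.

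Add to $u^\pm$ a copy of $w_{\alpha^\pm}$ with relative amplitude $t^\pm\ge0$ and very short wavelength, and corrugate the boundary with slope $t^0\psi$. The functions and the boundary barely move, but to first order the angles change by
\[
\alpha^\pm\longmapsto\alpha^\pm+t^\pm\big(\psi(y)+\kappa(\alpha^\pm)\big)-t^0\psi(y).
\]
Every phase $y$ occurs near every boundary point. We thus have a repeated game, in which a builder chooses the amplitudes and an opponent then chooses $y$. The builder wins if the angles tend to zero while the boundary converges in $C^1$.

For the Laplacian $\kappa=0$, so an opponent who picks $y$ at random prevents any first order gain. For small $\eta>0$ we find a profile for which $\kappa$ is positive and strictly decreasing near $0$. The builder then has two useful moves.

With $t^0=0$ and $t^+\approx t^-=t$, the gap decreases at a rate proportional to $t$, while both angles fluctuate. A slight imbalance between $t^+$ and $t^-$ confines the fluctuations, at a cost which is only of order $t^2$. Many such rounds make the gap as small as desired.

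With $t^0=t^+=t^-=t$, both angles increase by about $t\kappa(0)$, whatever the phase. Starting from negative angles and alternating the two moves, the builder wins.

\subsection{Main results}
We consider the problem
\begin{equation}\label{pb}
u-G(x,D^2u)=x_1\quad\text{in }\Omega,\qquad\langle\obl,Du\rangle=0\quad\text{on }\partial\Omega,
\end{equation}
with $\obl=n$ until Section~\ref{s:ext}. The number $\eta_0>0$ below is an absolute constant.

\begin{theorem}\label{t:pucci}
Let $N\ge2$, $0<\eta\le\eta_0$ and $G=P_\eta$. There is a bounded $C^1$ domain $\Omega\subset\R^N$ in which the Neumann problem \eqref{pb} has two distinct viscosity solutions $U^+,U^-\in C(\ol\Omega)$.

Moreover, there are smooth domains $\Omega_j$, converging to $\Omega$ in $C^1$, whose unique solutions $U_j$ converge uniformly to $U^+$ along odd $j$ and to $U^-$ along even $j$.
\end{theorem}

\begin{theorem}\label{t:lin}
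Let $N\ge2$ and $0<\eta\le\eta_0$. There are a bounded $C^1$ domain $\Omega\subset\R^N$ and a symmetric matrix field $a\in C(\ol\Omega)\cap C^\infty(\Omega)$, with $\norm{a-I}\le\eta$, such that the Neumann problem \eqref{pb} with $G(x,M)=\tr(a(x)M)$ has two distinct viscosity solutions $U^+,U^-\in C(\ol\Omega)$.

They are the uniform limits, along odd and even $j$, of the classical solutions $U_j$ for smooth data $(\Omega_j,a_j)$, where $\Omega_j\to\Omega$ in $C^1$ and $a_j\to a$ uniformly.
\end{theorem}

In both cases $\Omega$ is the image of a smooth convex domain under a shear $x\mapsto x+\phi(x_1)e_2$, with $\norm{\phi}_{C^1}$ as small as we like.

Two consequences are immediate. First, comparison also fails for the parabolic Neumann problem for $u_t+u-G(x,D^2u)=x_1$. Indeed, $U^+(e_2)>U^-(e_2)$ in our examples. For large $K$, the solution $U^+-Ke^{-t}$ starts below $U^-$ and does not stay below it.

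Second, consider the stationary game of \cite[Section 2.3]{Dan} for the equation of Theorem~\ref{t:pucci}. In each $\Omega_j$, its value converges to $U_j$ as the step $\eps$ tends to zero. So if the game is played in $\Omega_j$ with steps $\eps_j$ tending to zero fast enough, the values have no limit.

Both theorems follow from the next statement.

\begin{prop}\label{p:main}
Let $0<\eta\le\eta_0$ and $0<\eps_0\le1/2$. There are $\mu>0$, a function $\phi\in C^1(\T)$ and configurations $\cC_j=(\phi_j,\rho_j,v_j^+,v_j^-)$ with the following properties.
\begin{enumerate}
\item[(i)] $\phi_j\to\phi$ in $C^1$, $0\le\phi_j\le\eps_0$ and $|\phi_j'|\le\eps_0$.
\item[(ii)] The functions $v_j^\pm$ are uniformly bounded. The values $v^\pm_j(e_2)=:V^\pm$ do not depend on $j$, and $V^+-V^-=\mu$. On each compact subset of $H_\phi$, the functions $\rho_j$ and $v_j^\pm$ are independent of $j$ for large $j$.
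\item[(iii)] $\alpha_j^+>0$ for odd $j$, and $\alpha_j^-<0$ for even $j$.
\end{enumerate}
In addition, either one of the following can be arranged.
\begin{enumerate}
\item[(P)] $\rho_j\equiv\eta$ for all $j$.
\item[(L)] $\rho_j\le\eta$, and $\rho_j(x_j)\to0$ whenever $x_j\in\ol H_{\phi_j}$ tends to a point of $\partial H_\phi$.
\end{enumerate}
\end{prop}

\section{Convergence}\label{s:conv}

\subsection{Viscosity solutions and compactness}

\begin{Def}
A function $u\in C(\ol\Omega)$ is a \emph{viscosity subsolution} of \eqref{pb} if, whenever $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum relative to $\ol\Omega$ at $x$, either $u(x)-G(x,D^2\varphi(x))\le x_1$, or $x\in\partial\Omega$ and $\langle\obl(x),D\varphi(x)\rangle\le0$. Supersolutions are defined with minima and the reverse inequalities. A solution is both.
\end{Def}

Suppose that $\Omega$ is smooth and bounded, that $\obl$ is smooth with $\langle\obl,n\rangle>0$, and that $G$ is $P_\eta$ or a uniformly elliptic linear operator with smooth coefficients. Then \eqref{pb} has a comparison principle and a unique viscosity solution; see \cite{Ish}, and \cite[Theorem 7.5]{CIL} for $\obl=n$. In the linear case the solution belongs to $C^2(\ol\Omega)$ \cite[Theorem 6.31]{GT}.

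Put $h=(12N)^{-1/2}$ and $\ell=h/4$. The next lemma is standard (compare \cite{LZ,MS}). We prove it because we need uniformity with respect to the domain.

\begin{lemma}\label{l:compact}
Let $\Omega_j$ be smooth bounded domains converging to $\Omega$ in $C^1$. Let $\obl_j$ be smooth fields on $\partial\Omega_j$ with $|\obl_j-n|\le\ell/2$, converging uniformly to $\obl$. Suppose either that $G_j=G=P_\eta$, or that $G_j=\tr(a_j\,\cdot)$ and $G=\tr(a\,\cdot)$, where the $a_j$ are smooth, $\norm{a_j-I}\le1/2$ and $a_j\to a$ uniformly. Let $U_j$ solve \eqref{pb} for the data $(\Omega_j,G_j,\obl_j)$.

Then $|U_j|\le\sup_{\Omega_j}|x_1|$, and every subsequence of $(U_j)$ has a further subsequence converging uniformly to a viscosity solution for the data $(\Omega,G,\obl)$.
\end{lemma}

\begin{proof}
The bound follows by comparison with constants. We prove a uniform H\"older estimate. By the $C^1$ convergence there is $r_0>0$, independent of $j$, with this property. In coordinates centred at any point of $\partial\Omega_j$, with $n=-e_N$ there,
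\begin{equation}\label{chart}
\Omega_j\cap B_{r_0}\text{ is the region above a graph of slope at most }\ell,\qquad |\obl_j+e_N|\le\ell\ \text{ on }\partial\Omega_j\cap B_{r_0}.
\end{equation}
Let $2r\le r_0$, let $\omega$ be the oscillation of $U_j$ in $B_{2r}$, and rescale $B_{2r}$ to $B_2$. The nonnegative functions $\sup_{B_2}U_j-U_j$ and $U_j-\inf_{B_2}U_j$ satisfy Pucci's inequalities with right-hand side bounded by $Cr^2$, and they satisfy the boundary condition. One of them, say $w$, is at least $\omega/2$ at $he_N$. The interior Harnack inequality \cite[Theorem 4.3]{CC} gives $w\ge3c\,\omega$ on the disc $\{|x'|\le1,\ x_N=h\}$, provided $\omega\ge C'r^2$.

On the set $\{|x'|\le1,\ x_N\le h\}\cap\ol\Omega_j$ consider
\[
Y(x)=1+x_N/h+x_N^2/h^2-4|x'|^2 .
\]
We have $Y\le3$ on the top and $Y<0$ on the side. Also $\tr(AD^2Y)\ge12$ whenever $\norm{A-I}\le1/2$, and $\langle\obl_j,DY\rangle\le-(1-\ell)/(2h)+8\ell<0$ on $\partial\Omega_j$. If $C'$ is large, the supersolution property shows that $w-c\omega Y$ has no negative minimum. Hence $w\ge c\omega/2$ in $B_{h/8}$.

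In the original variables, either $\omega\le C'r^2$, or the oscillation in $B_{hr/8}$ is at most $(1-c/2)\omega$. Iterating, and using the interior H\"older estimate, we see that the $U_j$ are equicontinuous.

Let $U$ be a uniform limit, and let $U-\varphi$ have a strict local maximum at $x$. Then $U_j-\varphi$ has local maxima at points $x_j\to x$. One of the two alternatives in the definition holds at $x_j$ for infinitely many $j$, and it passes to the limit. Minima are treated in the same way.
\end{proof}

\subsection{Separation of the limits}
Let $\cC_j$ be configurations satisfying (i), (ii), and (P) or (L). We regard functions of $(x_1,x_2)$ as functions on $\R^N$. In case (P) put $G_j=P_\eta$. In case (L) put $G_j=\tr(a_j\,\cdot)$, where
\[
a_j=I+\rho_j\,M_j\,(M_j^2+\mu^2I)^{-1/2},\qquad M_j=D^2v_j^+ .
\]
Then $a_j$ is smooth and $\norm{a_j-I}\le\rho_j$. By (ii) and (L), $a_j$ converges uniformly to a continuous field $a$, which is smooth inside and equals $I$ on $\partial H_\phi$. The matrix $M_j$ has at most two nonzero eigenvalues, and $\lambda^2(\lambda^2+\mu^2)^{-1/2}\ge|\lambda|-\mu$. Therefore $\tr(a_jM_j)\ge P_{\rho_j}(M_j)-\mu$. Also $\tr(a_jM)\le P_{\rho_j}(M)$ for every $M$. In both cases \eqref{conf} thus gives
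\begin{equation}\label{subsuper}
G_j(x,D^2v_j^+)\ge v_j^+,\qquad G_j(x,D^2v_j^-)\le v_j^- .
\end{equation}

Fix a smooth bounded convex domain $O\subset\R^N$ with $B_2\cap\{x_2>0\}\subset O\subset\{x_2>0\}$. For $R\ge2$ put
\[
\Omega_j=\{x+\phi_j(x_1)e_2:\ x\in RO\},\qquad \Omega=\{x+\phi(x_1)e_2:\ x\in RO\}.
\]
Then $\Omega_j\to\Omega$ in $C^1$. Moreover $\Omega_j$ is contained in $\{x_2>\phi_j(x_1)\}$, and coincides with this set near $\ol B_R$.

\begin{lemma}\label{l:sep}
The following holds if $R$ is large enough, independently of $j$. Let $U_j$ solve \eqref{pb} for the data $(\Omega_j,G_j,\obl_j)$. Suppose that at each point of $\Gamma_j=\partial\Omega_j\cap\ol B_R$, the vector $\obl_j$ is a positive multiple of $(p,-1,0,\dots,0)$ for some $|p|\le1$.
\begin{enumerate}
\item[(a)] If $\langle\obl_j,Du_j^+\rangle\le0$ on $\Gamma_j$, then $U_j(e_2)\ge V^+-\mu/3$.
\item[(b)] If $\langle\obl_j,Du_j^-\rangle\ge0$ on $\Gamma_j$, then $U_j(e_2)\le V^-+\mu/3$.
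\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
E(x)=\frac\mu3\cosh\Big(\frac{x_2-1}4\Big)\prod_{i\ne2}\cosh\Big(\frac{x_i}{40N}\Big).
\]
Then $P_{1/2}(D^2E)\le\frac32\sum_{i,k}|\partial_{ik}E|\le\frac32(\frac14+\frac1{40})^2E\le E$. On $\Gamma_j$ we have $0\le x_2\le1/2$, so
\[
p\,\partial_1E-\partial_2E\ge\big(\tfrac14\tanh\tfrac18-\tfrac1{80}\big)E>0,
\]
that is, $\langle\obl_j,DE\rangle>0$. The function $E$ grows exponentially, while $|U_j|+|u_j^\pm|\le CR$ in $\Omega_j$. For large $R$ we therefore have $E>|U_j|+|u_j^\pm|$ on $\ol\Omega_j\cap\partial B_R$.

For (a), let $\varphi=u_j^+-E$. By \eqref{subsuper},
\[
G_j(x,D^2\varphi)\ge v_j^+-P_{1/2}(D^2E)\ge\varphi-x_1,
\]
and $\langle\obl_j,D\varphi\rangle<0$ on $\Gamma_j$. A negative minimum of $U_j-\varphi$ over $\ol\Omega_j\cap\ol B_R$ cannot lie on $\partial B_R$. Anywhere else it would contradict the supersolution property of $U_j$. Hence $U_j(e_2)\ge\varphi(e_2)=V^+-\mu/3$. For (b), use $u_j^-+E$ in the same way.
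\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:pucci} and \ref{t:lin}]
Apply Proposition~\ref{p:main} with (P) and (L) respectively, and take $\obl_j=n$. On $\Gamma_j$ we have $\langle n,Du_j^\pm\rangle=-|Du_j^\pm|\sin\alpha_j^\pm$. By (iii), Lemma~\ref{l:sep}(a) applies for odd $j$ and Lemma~\ref{l:sep}(b) for even $j$. Lemma~\ref{l:compact} gives a limit $U^+$ along a subsequence of odd indices and a limit $U^-$ along a subsequence of even indices. Both are viscosity solutions in $\Omega$, and $U^+(e_2)-U^-(e_2)\ge\mu/3$. Relabelling the indices completes the proof.
\end{proof}

\section{Consistency}\label{s:cons}

\subsection{The cell problem}
We work on $\T\times[0,\infty)$ with coordinates $(y,s)$, and write $Dw=w_y+iw_s$ for real $w$. Let $\cX$ be the completion of the real space $C_c^\infty(\T\times[0,\infty))$ for the norm
\[
\norm{w}_\cX=\int_0^\infty(1+s)\sup_y\norm{D^2w(y,s)}\,ds .
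\]
This norm dominates $\sup|w|$ and $\sup|Dw|$, so the elements of $\cX$ are $C^1$ up to $s=0$.

\begin{prop}\label{p:cell}
There are absolute constants $\eta_0,\alpha_0,c_0,C_0>0$, with $\eta_0\le\alpha_0\le1/14$, and a trigonometric polynomial $\Psi\ge0$ with derivative $\psi$, such that the following holds for each $0<\eta\le\eta_0$. For $|\alpha|\le\alpha_0$ there are $w_\alpha\in\cX$ and $\kappa(\alpha)\in\R$ with
\begin{equation}\label{cell}
P_\eta(D^2w_\alpha)=0\ \text{ a.e.},\qquad \im\big(e^{-i\alpha}Dw_\alpha(y,0)\big)=\psi(y)+\kappa(\alpha).
\end{equation}
The map $\alpha\mapsto w_\alpha$ is continuous into $\cX$, and $\norm{w_\alpha}_\cX\le C_0$. Moreover $\kappa(0)\ge c_0\eta$, and
\begin{equation}\label{mono}
\kappa(\alpha)-\kappa(\alpha')\ge c_0\eta^2(\alpha'-\alpha)\qquad\text{for }-\eta^2\le\alpha\le\alpha'\le\alpha_0 .
\end{equation}
\end{prop}

\begin{proof}
Write $\iint$ for $\frac1{2\pi}\int_0^\infty\!\int_\T dy\,ds$. Let $\cH$ be the space of complex functions with $\norm{q}_\cH^2=\iint e^s|q|^2<\infty$. Note that $\iint|q|\le\norm{q}_\cH$. Put
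\[
Q=(\partial_y-i\partial_s)^2,\qquad B_\alpha=\cos\alpha\,\partial_s-\sin\alpha\,\partial_y .
\]
For real $w$ we have $B_\alpha w=\im(e^{-i\alpha}Dw)$, and $|Qw|$ is the difference between the larger and the smaller eigenvalue of $D^2w$. The Hessian is a linear function of $\Delta w$ and $Qw$.

\textbf{Step 1: the linear problem.} For real $g=\sum_kg_k(s)e^{iky}\in\cH$, define $w=K_\alpha g$ by its Fourier coefficients
\[
\begin{aligned}
w_k(s)&=\frac1{2|k|}\int_0^\infty\big(e^{-|k||s-t|}+e^{-2i\alpha\sgn k}e^{-|k|(s+t)}\big)g_k(t)\,dt\qquad(k\ne0),\\
w_0(s)&=-\int_s^\infty(t-s)g_0(t)\,dt .
\end{aligned}
\]
Then $w$ is real, $w$ and $Dw$ belong to $\cH$, and
\[
-\Delta w=g,\qquad B_\alpha w(y,0)=\cos\alpha\iint g .
\]
On the $k$-th mode, $Q$ acts as $-(k-\partial_s)^2$. Differentiating gives $Qw=Sg+e^{-2i\alpha}S'g$, where
\[
(Sg)_k=\begin{cases}g_k-2k\int_0^se^{-k(s-t)}g_k(t)\,dt,&k>0,\\ g_0,&k=0,\\ g_k-2|k|\int_s^\infty e^{-|k|(t-s)}g_k(t)\,dt,&k<0,\end{cases}
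\]
and
\[
(S'g)_k=-2k\,e^{-ks}\int_0^\infty e^{-kt}g_k(t)\,dt\quad(k>0),\qquad (S'g)_k=0\quad(k\le0).
\]
Young's inequality and the Cauchy--Schwarz inequality, applied to each mode, give $\norm{S}\le5$ and $\norm{S'}\le2$ on $\cH$. Hence $S_\alpha=e^{i\alpha}S+e^{-i\alpha}S'$ has norm at most $7$.

\textbf{Step 2: the nonlinear problem.} Let $\tau\in(0,1/2)$, to be fixed in Step 4, and put $c=-i\tau$. With $z=y+is$, define
\[
\Phi=e^{iz}+ce^{2iz},\qquad \Xi=-\tfrac12e^{iz}-\tfrac c8e^{2iz},\qquad\Psi(y)=1-\im\Xi(y).
\]
Then $\Phi=2\Xi''$ does not vanish, and $\Psi\ge0$. The harmonic function $w^0=\re(e^{-i\alpha}\Xi)$ satisfies $Qw^0=e^{-i\alpha}\Phi$ and $B_\alpha w^0(y,0)=-\im\Xi'(y)=\psi(y)$.

For $\eta\le1/14$ the right-hand side of
\begin{equation}\label{fix}
q=\Phi+\eta S_\alpha|q|
\end{equation}
is a contraction of $\cH$ with constant $1/2$. Let $q_\alpha$ be its fixed point, and set
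\[
w_\alpha=w^0+K_\alpha(\eta|q_\alpha|),\qquad I(\alpha)=\iint|q_\alpha|,\qquad\kappa(\alpha)=\eta\,I(\alpha)\cos\alpha .
\]
Then $Qw_\alpha=e^{-i\alpha}q_\alpha$ and $\Delta w_\alpha=-\eta|Qw_\alpha|$. Since $\eta<1$, the eigenvalues of $D^2w_\alpha$ have opposite signs or both vanish. The sum of their absolute values is thus $|Qw_\alpha|$, and \eqref{cell} follows. From \eqref{fix} we also get
\begin{equation}\label{lip}
\norm{q_\alpha-\Phi}_\cH\le C\eta,\qquad\norm{q_\alpha-q_{\alpha'}}_\cH\le C\eta|\alpha-\alpha'| .
\end{equation}
In particular, for small $\eta$, the number $I(\alpha)$ lies between two positive absolute constants.

\textbf{Step 3: regularity.} The operator $S_\alpha$ commutes with translations in $y$. By the contraction property,
\[
\norm{q_\alpha(\cdot+b,\cdot)-q_\alpha}_\cH\le2\norm{\Phi(\cdot+b,\cdot)-\Phi}_\cH\le C|b| .
\]
So $\partial_yq_\alpha$ and $\partial_y|q_\alpha|$ are bounded in $\cH$, and therefore so is $\partial_yD^2w_\alpha$. The Sobolev inequality in the variable $y$ gives
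\[
\int_0^\infty(1+s)\sup_y|F|\,ds\le C\norm{F}_\cH^{1/2}\big(\norm{F}_\cH+\norm{\partial_yF}_\cH\big)^{1/2}.
\]
We apply this to Hessians. Cutting off, translating in $s$ and mollifying, we see that $w_\alpha\in\cX$, with bounded norm. Together with \eqref{lip}, the same inequality shows that $\alpha\mapsto w_\alpha$ is continuous into $\cX$.

\textbf{Step 4: monotonicity.} Let $\alpha\ne\alpha'$, $q=q_\alpha$ and $q'=q_{\alpha'}$. We have
\[
q-q'=\eta(S_\alpha-S_{\alpha'})|q|+\eta S_{\alpha'}(|q|-|q'|).
\]
By \eqref{lip}, it follows that
\[
\frac{q-q'}{\eta(\alpha-\alpha')}=i(S-S')|\Phi|+O(\eta+|\alpha|+|\alpha'|)\quad\text{in }\cH .
\]
Next, $|q|-|q'|=\re\big(\bar\zeta(q-q')\big)$, where $\zeta=(q+q')/(|q|+|q'|)$, and $\zeta=0$ where both functions vanish. We have $|\zeta|\le1$. As $\eta\to0$, $\zeta\to\Phi/|\Phi|$ in measure on bounded sets, uniformly in $\alpha$ and $\alpha'$. Hence
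\begin{equation}\label{J}
\frac{I(\alpha)-I(\alpha')}{\eta(\alpha-\alpha')}\longrightarrow J:=\re\Big(i\iint\frac{\ol\Phi}{|\Phi|}\,(S-S')|\Phi|\Big)\qquad\text{as }(\eta,\alpha,\alpha')\to0 .
\end{equation}

We compute $J$ for small $\tau$. Up to errors $O(\tau^2)$, in $\cH$ and in $L^\infty$ respectively,
\[
|\Phi|=e^{-s}+\tfrac12e^{-2s}(ce^{iy}+\bar ce^{-iy}),\qquad
\frac{\ol\Phi}{|\Phi|}=e^{-iy}-\tfrac c2e^{-s}+\tfrac{\bar c}2e^{-s-2iy}.
\]
The formulas of Step 1 give
\[
(S-S')e^{-s}=e^{-s},\qquad (S-S')(e^{-2s+iy})=\big(3e^{-2s}-\tfrac43e^{-s}\big)e^{iy}.
\]
Only two terms of first order in $\tau$ survive the integration in $y$, and there is no term of order zero. We obtain
\[
\iint\frac{\ol\Phi}{|\Phi|}\,(S-S')|\Phi|=\frac c2\Big(\frac32-\frac43\Big)-\frac c4+O(\tau^2)=-\frac c6+O(\tau^2).
\]
Thus $J=-\tau/6+O(\tau^2)$. We fix $\tau$ so that $J<0$.

By \eqref{J}, if $\alpha_0$ and $\eta_0$ are small, the Lipschitz function $I$ satisfies $I'\le-\eta|J|/2$ a.e.\ on $[-\alpha_0,\alpha_0]$. On $[-\eta^2,\alpha_0]$ we then have, almost everywhere,
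\[
\kappa'=\eta\,(I'\cos\alpha-I\sin\alpha)\le-\tfrac14|J|\eta^2+C\eta^3 .
\]
Decreasing $\eta_0$ if necessary, we obtain \eqref{mono}.
\end{proof}

\subsection{One round of the game}
Fix $t_0>0$ with $t_0(C_0+\norm{\psi}_\infty)\le1/10$. Functions on $\partial H_\phi$ are always taken $2\pi$-periodic in $x_1$.

\begin{lemma}\label{l:round}
Let $0<\eta\le\eta_0$, and let $\cC$ be a configuration with $\rho\ge\eta$, $|\phi'|\le1$ and $|\alpha^\pm|\le\alpha_0$. Let $t^0,t^\pm:\partial H_\phi\to[0,t_0]$ and $\beta^\pm:\partial H_\phi\to[-\alpha_0,\alpha_0]$ be continuous. For $x\in\partial H_\phi$ and $y\in\T$ define
\begin{equation}\label{rule}
\alpha_1^\pm(x,y)=\arg\Big(e^{i\alpha^\pm}+t^\pm Dw_{\beta^\pm}\big(y,t^0\Psi(y)\big)\Big)-\arctan\big(t^0\psi(y)\big),
\end{equation}
where $\alpha^\pm$, $\beta^\pm$, $t^\pm$ and $t^0$ are evaluated at $x$. For every $\theta>0$ there is a $\theta$-refinement $\tilde\cC$ with the following properties.
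\begin{enumerate}
\item[(a)] $\tilde\rho\ge\eta$, with equality near $\partial H_{\tilde\phi}$.
\item[(b)] $|\arctan\tilde\phi'-\arctan\phi'|\le\norm{t^0}_\infty\norm{\psi}_\infty+\theta$.
\item[(c)] To each $\tilde x\in\partial H_{\tilde\phi}$ is associated a pair $(x,y)$ such that $|\tilde\alpha^\pm(\tilde x)-\alpha_1^\pm(x,y)|\le\theta$ for both signs.
\end{enumerate}
If $t^0\equiv0$, then $\tilde\phi=\phi$ and $x=\tilde x$.
\end{lemma}

\begin{proof}
Parametrize $\partial H_\phi$ by arclength, $\sigma\mapsto x(\sigma)$, and let $L$ be the length of one period. The maps
\[
W^\pm(\sigma)=t^\pm|Du^\pm|\,w_{\beta^\pm}
\]
are continuous from $\R/L\mathbb Z$ into $\cX$, and $P_\eta(D^2W^\pm(\sigma))=0$.

\textbf{Step 1: smooth profiles.} Let $\theta'>0$. By density and a partition of unity in $\sigma$, there are smooth functions $\hat W^\pm(\sigma,y,s)$, vanishing for large $s$, with $\norm{\hat W^\pm(\sigma)-W^\pm(\sigma)}_\cX\le\theta'$ for all $\sigma$. In this step, derivatives are taken in $(y,s)$ only. The continuous functions $\sup_y|P_\eta(D^2\hat W^\pm)|$ have integral in $s$ at most $C\theta'$. Choose a smooth common majorant $p(\sigma,s)$, vanishing for large $s$, with $\int_0^\infty p\,ds\le C'\theta'$. Put
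\[
Z^\pm=\hat W^\pm\pm2\int_s^\infty(t-s)\,p(\sigma,t)\,dt .
\]
By \eqref{ell},
\begin{equation}\label{Z}
\pm P_\eta(D^2Z^\pm)\ge0,\qquad|DZ^\pm-DW^\pm|\le C\theta' .
\end{equation}
Choose also a smooth $\hat t\ge0$ with $|\hat t-t^0|\le\theta'$, taking $\hat t=0$ if $t^0\equiv0$. Fix $s_0>\max\hat t\cdot\max\Psi$ such that $Z^\pm=0$ for $s\ge s_0$.

\textbf{Step 2: the boundary layer.} Near $\partial H_\phi$ use the coordinates $(\sigma,d)\mapsto x(\sigma)+d\,\nu(\sigma)$. Let $\Theta$ be a smooth convex function on $[0,\infty)$ with $\Theta''\ge1$ on $[0,s_0+1]$ and $\Theta=0$ on $[s_0+2,\infty)$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[0,s_0]$ and to $0$ on $[s_0+1,\infty)$. For $K>0$ and $\eps=L/(2\pi k)$, with $k$ a large integer, define
\[
\tilde v^\pm=v^\pm+\eps Z^\pm(\sigma,\sigma/\eps,d/\eps)\pm K\eps^2\Theta(d/\eps),\qquad
\tilde\rho=\rho+\chi(d/\eps)(\eta-\rho).
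\]
Nothing changes outside the layer $d\le(s_0+2)\eps$. Inside it we have $D\sigma=T+O(\eps)$ and $Dd=\nu$. In the frame $(T,\nu)$, the Hessians of the two added terms are therefore
\[
\eps^{-1}D^2_{(y,s)}Z^\pm+O(1)\qquad\text{and}\qquad\pm K\Theta''\,\nu\otimes\nu+O(K\eps),
\]
with constants independent of $K$ and $\eps$.

Suppose $d\le(s_0+1)\eps$. Then either $\tilde\rho=\eta$ or $Z^\pm$ vanishes near the point, so \eqref{Z} and \eqref{ell} give
\[
\pm\big(P_{\tilde\rho}(D^2\tilde v^\pm)-\tilde v^\pm\big)\ge K/2-C-CK\eps .
\]
This exceeds $\mu$ if we first fix $K$ large and then take $\eps$ small. In the rest of the layer we have $\tilde\rho=\rho$, $Z^\pm=0$ and $\Theta''\ge0$. There the left-hand side of \eqref{conf} decreases by at most $CK\eps$. Since \eqref{conf} is strict and the layer is compact modulo periods, it remains true for small $\eps$.

\textbf{Step 3: the new boundary.} Consider the curve
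\[
\tilde x(\sigma)=x(\sigma)+\eps\,\hat t(\sigma)\,\Psi(\sigma/\eps)\,\nu(\sigma),
\]
and put $y=\sigma/\eps$. Its velocity is $T+\hat t\psi(y)\nu+O(\eps)$. For small $\theta'$ and $\eps$ it is thus the graph of a smooth periodic function $\tilde\phi$, with $\phi\le\tilde\phi\le\phi+O(\eps)$, and (b) holds. It lies in the region $d<s_0\eps$, which gives (a). In the frame $(T,\nu)$ at $x(\sigma)$,
\[
D\tilde u^\pm(\tilde x(\sigma))=Du^\pm(x(\sigma))+D_{(y,s)}Z^\pm\big(\sigma,y,\hat t\Psi(y)\big)+O(\eps).
\]
Take $\theta'$ small and then $\eps$ small. By \eqref{Z} and the uniform continuity of $DW^\pm$, the right-hand side is as close as we like to
\[
|Du^\pm|\Big(e^{i\alpha^\pm}+t^\pm Dw_{\beta^\pm}\big(y,t^0\Psi(y)\big)\Big).
\]
Subtracting the angle by which the tangent has turned gives (c). By the choice of $t_0$, the new angles lie in $(-\pi/2,\pi/2)$. So $\tilde\cC$ is a configuration, and for small $\eps$ it is a $\theta$-refinement.
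\end{proof}

The functions $\alpha_1^\pm$ are continuous on a set which is compact modulo periods. Consequently, any strict continuous inequality that they satisfy for all $(x,y)$ is inherited by $\tilde\alpha^\pm$ when $\theta$ is small. We use this in both moves below.

\section{Iteration}\label{s:iter}

\subsection{Closing the gap}

\begin{lemma}\label{l:gap}
Let $0<\eta\le\eta_0$ and $r>0$. Let $\cC$ be a configuration with $\rho\ge\eta$ and $|\phi'|\le1$, such that at every boundary point
\[
0<\delta<r/4,\qquad[\alpha^--2r,\alpha^-+2r]\subset[-\eta^2,\alpha_0].
\]
For every $\theta>0$ there is a $\theta$-refinement $\tilde\cC$ with $\tilde\phi=\phi$, which satisfies Lemma~\ref{l:round}(a) and
\[
0<\tilde\delta<\theta,\qquad|\tilde\alpha^--\alpha^-|<r .
\]
\end{lemma}

\begin{proof}
Fix $0<\delta_*<\min(\min\delta,\theta/2)$. We play finitely many rounds with $t^0=0$, so the boundary does not move. At any stage, let $\xi$ be the current value of $\alpha^-$ minus its initial value, and let $z=\delta-\delta_*$. Put $g(\xi)=r-\xi^2/r$. For $0<\lambda\le1/4$ consider the condition
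\begin{equation}\label{inv}
0<z<\lambda g(\xi)\quad\text{on }\partial H_\phi .
\end{equation}
It holds initially with $\lambda=1/4$. It implies $|\xi|<r$ and $\delta<r/2$. Hence it also implies $\alpha^\pm\in[-\eta^2,\alpha_0]$ and $|\lambda g'(\xi)|\le1/2$.

Assume \eqref{inv}. For a small constant $\omega>0$, play
\[
\beta^\pm=\alpha^\pm,\qquad t^-=\omega z,\qquad t^+=\omega z\big(1-\lambda g'(\xi)\big).
\]
By \eqref{rule} and \eqref{cell},
\[
\alpha_1^\pm=\alpha^\pm+t^\pm\big(\psi(y)+\kappa(\alpha^\pm)\big)+O(\omega^2z^2).
\]
Put $A=\psi(y)+\kappa(\alpha^-)$ and $k=\kappa(\alpha^+)-\kappa(\alpha^-)$. Both are bounded, and $k\ge c_0\eta^2\delta_*$ by \eqref{mono}. The values $z_1$ and $\xi_1$ corresponding to $\alpha_1^\pm$ satisfy
\begin{align*}
z_1&=z+\omega z\lambda g'(\xi)A-\omega z\big(1-\lambda g'(\xi)\big)k+O(\omega^2z^2),\\
\lambda g(\xi_1)&=\lambda g(\xi)+\omega z\lambda g'(\xi)A+O(\omega^2z^2),
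\end{align*}
with constants depending only on $r$. The terms containing $A$ cancel in the difference. Whatever the phase $y$,
\[
z_1-\lambda g(\xi_1)<-\tfrac12c_0\eta^2\delta_*\,\omega z+C\omega^2z^2 .
\]
Fix $\omega$, independent of $\lambda$, so small that $t^\pm\le t_0$, that $z/2\le z_1\le2z$, and that the last right-hand side is at most $-2\gamma z$, where $\gamma=c_0\eta^2\delta_*\omega/8$. Then
\[
0<(1+\gamma)z_1<\lambda g(\xi_1)\qquad\text{for all }(x,y).
\]
By Lemma~\ref{l:round}, there are arbitrarily fine refinements satisfying \eqref{inv} with $\lambda/(1+\gamma)$ in place of $\lambda$. After finitely many rounds, and at least one, we have $\lambda r<\theta/2$. Then $\delta<\delta_*+\lambda r<\theta$. It remains to choose the tolerances of these rounds with sum at most $\theta$.
\end{proof}

\subsection{Turning the boundary}

\begin{lemma}\label{l:turn}
For each $0<\eta\le\eta_0$ there is $m(\eta)\in(0,\eta^2/6]$ such that the following holds for $0<m\le m(\eta)$. Let $\cC$ be a configuration with $\rho\ge\eta$, $|\phi'|\le1$, $|\alpha^\pm|\le5m$ and $\delta>0$. Let $b:\partial H_\phi\to[0,4m]$ be continuous. For every $\theta>0$ there is a $\theta$-refinement $\tilde\cC$ which satisfies Lemma~\ref{l:round}(a), the bound
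\[
|\arctan\tilde\phi'-\arctan\phi'|\le Cm/\eta
\]
with an absolute constant $C$, and, at associated points,
\[
|\tilde\alpha^\pm-\alpha^\pm-b|<m/100,\qquad0<\tilde\delta<3\delta .
\]
\end{lemma}

\begin{proof}
Play one round with $\beta^\pm=0$ and $t^0=t^\pm=t:=b/\kappa(0)$. Then $t\le4m/(c_0\eta)$, which is at most $t_0$ for small $m$. Let $V=Dw_0(y,t\Psi(y))$. Since $Dw_0$ is continuous, \eqref{cell} gives
\[
\im(e^{-i\alpha^\pm}V)=\psi(y)+\kappa(0)+o(1)
\]
as $m\to0$, uniformly, for fixed $\eta$. Therefore
\[
\alpha_1^\pm=\arg(e^{i\alpha^\pm}+tV)-\arctan(t\psi(y))=\alpha^\pm+t\kappa(0)+o(m)=\alpha^\pm+b+o(m).
\]
The map $\alpha\mapsto\arg(e^{i\alpha}+tV)$ has derivative $\re\big[(1+te^{-i\alpha}V)^{-1}\big]\in[1/2,2]$. Hence $0<\alpha_1^--\alpha_1^+\le2\delta$. We conclude by Lemma~\ref{l:round}, with a small tolerance.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}
Let $m_j=2^{-j}m_0$, with $m_0\le m(\eta)$ small. In case (P) put $\eta_j=\eta$. In case (L) let $\eta_j$ start at $\eta$ and decrease to zero so slowly that $m_j\le m(\eta_j)$ and $\eta_j\ge2^{-j/2}\eta$. In both cases
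\begin{equation}\label{sum}
\sum_jm_j/\eta_j\le4m_0/\eta .
\end{equation}
Say that a configuration has \emph{level} $m$ if
\[
|\alpha^-+3m|<m/2\qquad\text{and}\qquad0<\delta<m/4 .
\]
Let $\cB_0$ be the flat configuration \eqref{flat} with $\alpha^-=-3m_0$ and $\delta=m_0/8$. It has level $m_0$, and it determines $\mu$.

Suppose that $\cB_j$ has level $m=m_j$ and that $\rho\ge\eta_j$. We use the two preceding lemmas with the parameter $\eta_j$. Lemma~\ref{l:gap} with $r=m$ applies, since $6m\le\eta_j^2$. It gives a configuration with
\[
-\tfrac92m<\alpha^-<-\tfrac32m,\qquad0<\delta<m/100 .
\]
Now apply Lemma~\ref{l:turn} with $b=-\frac32m-\alpha^-\in(0,3m)$. The result $\cB_{j+1}$ satisfies $|\alpha^-+\frac32m|<m/100$ and $0<\delta<3m/100$, so it has level $m_{j+1}$. Its function $\rho$ is at least $\eta_j$, and equals $\eta_j$ near the boundary.

Separately, apply Lemma~\ref{l:turn} to $\cB_j$ itself with $b=4m$. Since $\alpha^+>-\frac{15}4m$ in $\cB_j$, the result $\cB_j'$ has $\alpha^+>0$. Put
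\[
\cC_{2j}=\cB_j,\qquad\cC_{2j+1}=\cB_j' .
\]
This gives (iii).

Both $\cB_{j+1}$ and $\cB_j'$ can be taken to be $\theta_j$-refinements of $\cB_j$, where $\theta_j>0$ is at our disposal once $\cB_j$ is known. We require $\sum_j\theta_j\le\eps_0$. For $j\ge1$, let $r_j>0$ be such that $\rho=\eta_{j-1}$ in $\cB_j$ up to height $r_j$ above its boundary. We also require
\begin{equation}\label{thin}
\sum_{i\ge j}\theta_i<r_j\qquad\text{for all }j\ge1 .
\end{equation}

In passing from $\cB_j$ to $\cB_{j+1}$ or to $\cB'_j$, the slope angle of the boundary changes by at most $Cm_j/\eta_j$. By \eqref{sum}, all slopes stay below $\eps_0$ if $m_0$ is small, which justifies the induction. The boundaries converge in $C^1$ to the graph of a function $\phi$, and this proves (i).

The changes made at stage $j$ have size at most $\theta_j$. They take place below height $\theta_j$ above the boundary of $\cB_j$, and that boundary lies below the graph of $\phi$. In particular nothing ever changes at $e_2$. This proves (ii).

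Finally, refinements do not increase $\rho$. In case (P) we thus have $\rho\equiv\eta$ throughout. In case (L), by \eqref{thin}, the region below height $r_j$ above the boundary of $\cB_j$ contains a neighborhood of $\partial H_\phi$. In that region $\rho\le\eta_{j-1}$ for all later configurations. Since $\eta_j\to0$, this proves (L).\qed

\section{Some extensions}\label{s:ext}

\subsection{Oblique fields on smooth domains}
The first move alone gives examples in which the domain is smooth and the direction of reflection is continuous.

\begin{theorem}\label{t:obl}
Let $N\ge2$ and $0<\eta\le\eta_0$. There are a smooth bounded convex domain $\Omega\subset\R^N$ and a continuous field $\obl$, as close to $n$ as we like, such that \eqref{pb} with $G=P_\eta$ has two distinct viscosity solutions in $C(\ol\Omega)$. The same holds, for suitable $\Omega$ and $\obl$, with $G=\tr(a\,\cdot)$ for some $a\in C(\ol\Omega)$ with $\norm{a-I}\le\eta$. In both cases the two solutions are uniform limits of solutions for smooth data converging uniformly.
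\end{theorem}

\begin{proof}
Let $0<\alpha_*\le\min(\alpha_0,\ell)/4$ and $r_j=2^{-j-3}\alpha_*$. Put $\eta_j=\eta$ in the first case and $\eta_j=2^{-j}\eta$ in the second. Let $\cC_0$ be the flat configuration with $\alpha^-=\alpha_*$ and $\delta=r_0/8$. Obtain $\cC_{j+1}$ from $\cC_j$ by Lemma~\ref{l:gap}, with parameters $\eta_j$ and $r_j$ and a tolerance less than $r_{j+1}/4$. Since $\sum r_j=\alpha_*/4$, the lemma applies at each stage, and all angles stay in $[\alpha_*/2,3\alpha_*/2]$. The sequences $\alpha_j^+$ and $\alpha_j^-$ converge uniformly to the same continuous function. Choosing the tolerances as in the proof of Proposition~\ref{p:main}, we get its properties (i) and (ii) with $\phi_j=0$, and (P) or (L).

Thus $\Omega_j=\Omega=RO$. Let $\beta_j=\alpha_j^+$ for odd $j$ and $\beta_j=\alpha_j^-$ for even $j$. Take a smooth function $\chi:\partial\Omega\to[0,1]$, supported in the flat face and equal to $1$ on $\partial\Omega\cap\ol B_R$. Put
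\[
\obl_j=n+\chi\,(\sin\beta_j,\,1-\cos\beta_j,\,0,\dots,0).
\]
These fields converge uniformly, and $|\obl_j-n|\le3\alpha_*/2\le\ell/2$. On $\partial\Omega\cap\ol B_R$ we have $\langle\obl_j,Du_j^\pm\rangle=|Du_j^\pm|\sin(\beta_j-\alpha_j^\pm)$. This vanishes for $u_j^+$ if $j$ is odd, and for $u_j^-$ if $j$ is even. Lemmas~\ref{l:compact} and \ref{l:sep} finish the proof.
\end{proof}

\subsection{Reflecting diffusions}
Consider the equation
\begin{equation}\label{sde}
X_t=e_2+\int_0^t\sqrt{2a(X_s)}\,dB_s-\int_0^t\obl(X_s)\,dL_s,\qquad X_t\in\ol\Omega,
\end{equation}
where $B$ is a Brownian motion, and $L$ is continuous, nondecreasing, starts from $0$ and increases only when $X\in\partial\Omega$.

\begin{cor}
Let $(\Omega,a,\obl)$ be the data of Theorem~\ref{t:lin}, with $\obl=n$, or the linear data of Theorem~\ref{t:obl}. Then \eqref{sde} has two weak solutions for which the laws of $X$ differ.
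\end{cor}

\begin{proof}
For the smooth data $(\Omega_j,a_j,\obl_j)$, the equation has a solution $(X^j,L^j)$ \cite{LS}. Let $M^j$ be its martingale part. It\^o's formula gives
\begin{equation}\label{FK}
U_j(e_2)=\mathbb E\int_0^\infty e^{-t}\langle X_t^j,e_1\rangle\,dt .
\end{equation}
The processes $M^j$ are tight, since the $a_j$ are bounded.

Suppose that $X^j$ stays in a chart \eqref{chart} during a time interval. Let $\Delta$ denote increments between its first and last visits to the boundary in that interval. Both endpoints lie on a graph of slope at most $\ell$, so
\[
(1-\ell)\Delta L^j-|\Delta M^j|\le\ell\big(|\Delta M^j|+\ell\,\Delta L^j\big).
\]
Hence $\osc L^j\le2\osc M^j$ and $\osc X^j\le4\osc M^j$ on the interval. By continuity, these bounds hold on every time interval on which $\osc M^j$ is below a fixed small constant, because $X^j$ cannot then leave the chart. So the triples $(X^j,M^j,L^j)$ are tight.

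The data converge uniformly. In any limit $(X,M,L)$, the process $M$ is therefore a continuous martingale with quadratic variation $\int2a(X)\,dt$, the process $L$ increases only on $\partial\Omega$, and $X=e_2+M-\int\obl(X)\,dL$. Thus $X$ solves \eqref{sde} with $B=\int(2a(X))^{-1/2}dM$. By \eqref{FK} and Lemma~\ref{l:sep}, limits along odd and even indices give values of $\mathbb E\int_0^\infty e^{-t}\langle X_t,e_1\rangle\,dt$ that differ by at least $\mu/3$.
\end{proof}

Our construction gives no explicit modulus of continuity for the normal. It would be interesting to find the exact modulus at which uniqueness is lost, and to know whether Theorem~\ref{t:pucci} holds for every ellipticity ratio greater than one.

\end{document}
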